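\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Nm}{N}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Qlbar}{\overline{\QQ}_\ell}
\newcommand{\Vl}{\mathrm{V}_\ell}
\newcommand{\mup}{\boldsymbol{\mu}_p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{$K$-varieties and the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Florit and Pacetti proved that the $\lambda$-adic representation of
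  a strong abelian $K$-variety extends to $\Gal_K$ after a finite
  order twist. Like its predecessors, their proof quotes Tate's
  vanishing theorem, whose standard proof uses all the main theorems
  of class field theory. In this article we give a short proof whose
  only arithmetic input is the local-global criterion for splitting a
  central simple algebra. No reciprocity law is needed, and neither is
  Faltings' theorem. As a consequence, and now with Faltings' theorem,
  we recover the absolutely irreducible representation of $\Gal_K$
  attached to a general $K$-variety.
\end{abstract}

\maketitle

\section*{Introduction}
Let $L/K$ be a Galois extension of number fields, and let $A/L$ be a
simple abelian variety. Each prime $\lambda$ of the center of its
endomorphism algebra determines a constituent $\rho_\lambda$ of the
Tate module of $A$, which is a representation of $\Gal_L$. One calls
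$A$ a $K$-variety when its $\Gal(L/K)$-conjugates are $L$-isogenous to
it, and a \emph{strong} $K$-variety when the isogenies can be chosen
compatible with the endomorphisms defined over $L$. The main result of
Florit and Pacetti (\cite[Theorem~3.3]{FP24}) states that, for a
strong $K$-variety, some finite order twist of $\rho_\lambda$ extends
to $\Gal_K$.

Results of this kind begin with Ribet's work on $\QQ$-curves
(\cite[\S6]{Rib04}). The proof in \cite{FP24} takes the irreducibility
of $\rho_\lambda$ (which depends on Faltings' theorem), produces a
projective representation of $\Gal_K$ by Schur's lemma, and lifts
it. A more direct route is to write down the extension in terms of the
isogenies, as done by Ellenberg and Skinner for $\QQ$-curves
(\cite[\S2]{ES01}) and by Fit\'e and Guitart when all endomorphisms
are defined over $L$ (\cite[\S2]{FG22}; see also \cite{Mud26}). Either
way, the argument is a formal reduction to Tate's theorem that
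$H^2(\Gal_K,\Qbar^\times)=0$ for the trivial action, and that theorem
carries the difficulty.

The standard proof of Tate's theorem is the one in
\cite[\S6.5]{Ser77}. It shows that a Brauer class of prime order is
the boundary of a Galois character. The problem is solved at each
place by local reciprocity, and the local solutions are assembled
using the sum formula for the invariants. A study of the connected
component of the id\`ele class group then gives a Hecke character of
finite order, which Artin reciprocity and the existence theorem turn
into a Galois character. The Hasse principle shows that this character
has the right boundary.

\vspace{3pt}
{\bf \noindent Question:} How much of this is needed to extend
$\rho_\lambda$?
\vspace{3pt}

We show that the Hasse principle, in the form of the splitting
criterion of Theorem~\ref{thm:hasse}, is enough. The idea is the
following. A Brauer class of order $p$ is split by a cyclic cyclotomic
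extension, and for formal reasons it is then a corestriction from the
top layer of that extension. The top layer is obtained by extracting a
$p$-th root of a root of unity $\zeta$, so the classes it splits are
symbols $(\zeta,b)$. Such a symbol is the coboundary, for the trivial
action, of a Kummer cocycle of $b$. When $p=2$ and
$\sqrt{-1}\notin K$, one additional norm identity is needed.

In this way we prove the extension theorem
(Theorem~\ref{thm:extension}) without quoting Tate's theorem, and
without reciprocity laws, the existence theorem, Hecke characters or
any irreducibility statement. It holds for all isotypic $A$ and all
$\lambda$ (Property~(P) of \cite{FP24} is not required), with a twist
independent of $\lambda$. We then deduce the result for general
$K$-varieties (\cite[Theorems~3.10 and 3.15]{FP24}). The pairings and
the applications studied in \cite{FP24} are not revisited.

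The contribution of this article is the proof of
Theorem~\ref{thm:vanishing}; the formula for the extended
representation is that of \cite{ES01,FG22}. We have not found this
proof in the literature, but its ingredients are classical. The
cyclotomic splitting fields, including the one for $p=2$, are those of
\cite[\S10]{Tat67}, and Lemma~\ref{lemma:kummer} is a cochain form of
the familiar computation of the Bockstein of a Kummer character. The
idea of studying cohomology with divisible coefficients through the
cyclotomic tower goes back to Tate's work on $K_2$, and was developed
with spectral sequences by Kahn (\cite{Kah93}). When the tower is
procyclic, that method also reduces the vanishing to a statement on
Brauer groups. The argument below stays at a finite level and covers
every number field, including $\QQ$.

Section~\ref{section:endomorphisms} defines $\rho_\lambda$.
Section~\ref{section:symbols} contains the cohomological argument, and
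makes no reference to abelian varieties.
Section~\ref{section:K-varieties} applies it, first to strong
$K$-varieties and then to general ones.

\vspace{3pt}
\noindent{\bf Notation:} the following conventions are used throughout.
\begin{itemize}
\item Number fields are subfields of $\Qbar$, and
  $\Gal_F=\Gal(\Qbar/F)$.
\item $A/L$ is an isotypic abelian variety (for instance a simple one)
  of dimension $g$.
\item $D=\End(A_L)\otimes_\ZZ\QQ$. Its center is a number field $E$,
  and $\dim_ED=d^2$. If $A$ is simple, $d$ is the Schur index of $D$.
\item $\Omega$ is the group $\Qbar^\times$ with the \emph{trivial}
  Galois action, and $\mup$ is the group of $p$-th roots of unity.
\item Cochains are locally constant, and cohomology groups are written
  additively.
\end{itemize}

\section{Endomorphisms and constituents}
\label{section:endomorphisms}
Let $\lambda\mid\ell$ be a prime of $E$, and fix an embedding
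$\Qbar\hookrightarrow\Qlbar$ inducing it. The algebra $D$ acts
faithfully on the rational Tate module $\Vl A$, and
\[
  V_\lambda:=\Vl A\otimes_{E\otimes\QQ_\ell}\Qlbar
\]
is a module over
$D_\lambda:=D\otimes_E\Qlbar\simeq\mathrm{M}_d(\Qlbar)$. Choose an
idempotent $e\in D_\lambda$ of rank one and set
$W_\lambda:=eV_\lambda$. Any automorphism of $\Vl A$ that commutes
with $D$ acts on $V_\lambda$ commuting with $e$, and so acts on
$W_\lambda$. In particular we get a continuous representation
\[
  \rho_\lambda:\Gal_L\to\GL(W_\lambda).
\]
The matrix units of $D_\lambda$ give an isomorphism of
$\Gal_L$-modules $V_\lambda\simeq W_\lambda^{\oplus d}$. By the
Krull--Schmidt theorem this property determines $\rho_\lambda$, which
is therefore the representation of \cite[Theorem~2.6]{FP24} with
scalars extended to $\Qlbar$.

The next lemma is used only in \S\ref{subsection:general}.

\begin{lemma}\label{lemma:irreducible}
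  The representation $\rho_\lambda$ is irreducible, of dimension
  $\frac{2g}{d[E:\QQ]}$.
\end{lemma}
\begin{proof}
  Since $\Vl A\simeq H_1(A(\mathbb C),\QQ)\otimes\QQ_\ell$ and
  $H_1(A(\mathbb C),\QQ)$ is an $E$-vector space, $V_\lambda$ has
  dimension $2g/[E:\QQ]$. Faltings' theorem (\cite[S\"atze~3
  and~4]{Fal83}) says that $\Vl A$ is a semisimple $\Gal_L$-module
  with commutant $D\otimes_\QQ\QQ_\ell$. Hence the direct summand
  $W_\lambda$ of $\Vl A\otimes_{\QQ_\ell}\Qlbar$ is semisimple with
  commutant $eD_\lambda e=\Qlbar$.
\end{proof}

\section{Symbols and cyclotomic splitting}
\label{section:symbols}
Let $F$ be a number field and let $\Br(F)=H^2(\Gal_F,\Qbar^\times)$,
for the natural action, be its Brauer group. We recall two purely
algebraic constructions (see \cite[XIV, \S\S1--2]{Ser79} and
\cite[\S\S3.4, 4.7]{GS06}). In both, $F'/F$ is a finite extension, and
the identity for the corestriction is the projection formula for cup
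products.

\begin{itemize}
\item \emph{Cyclic algebras.} A character $\chi:\Gal_F\to\QQ/\ZZ$ and
  an element $a\in F^\times$ define a class
  $\langle\chi,a\rangle\in\Br(F)$, bilinear in $\chi$ and $a$. If
  $\chi$ cuts out the extension $M/F$, these are exactly the classes
  split by $M$, and $\langle\chi,a\rangle=0$ if and only if $a$ is a
  norm from $M$. For $a'\in F'^\times$ we have
  $\cores_{F'/F}\langle\chi|_{\Gal_{F'}},a'\rangle
  =\langle\chi,\Nm_{F'/F}a'\rangle$.

\item \emph{Symbols.} Let $p$ be a prime with $\mup\subset F$, and fix
  a generator $\omega$ of $\mup$. For $u\in F^\times$ define
  $k_u:\Gal_F\to\ZZ/p$ by
  $\sigma(\sqrt[p]{u})=\omega^{k_u(\sigma)}\sqrt[p]{u}$. The symbol
  $(u,b)\in\Br(F)$ is the class of the cocycle
  \begin{equation}\label{eq:symbol}
    (\sigma,\tau)\mapsto\omega^{k_u(\sigma)k_b(\tau)}.
  \end{equation}
  It is bilinear and equals $\pm\langle k_u/p,b\rangle$, so every
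  class split by $F(\sqrt[p]{u})$ has the form $(u,b)$. For
  $u'\in F'^\times$ and $b\in F^\times$ we have
  $\cores_{F'/F}(u',b)=(\Nm_{F'/F}u',b)$.
\end{itemize}

The arithmetic input is the following.

\begin{theorem}[Albert--Brauer--Hasse--Noether]\label{thm:hasse}
  Let $K$ be a number field and let $\alpha\in\Br(K)[p]$. The set $S$
  of places $v$ such that $\alpha$ is nonzero in $\Br(K_v)$ is
  finite. A finite extension $M/K$ splits $\alpha$ if $p$ divides
  $[M_w:K_v]$ for all $v\in S$ and all $w\mid v$.
\end{theorem}
\begin{proof}
  See \cite[\S\S18.4--18.5]{Pie82}. The hypothesis makes $\alpha$
  vanish over every completion of $M$, because a local extension
  multiplies invariants by its degree, and the Hasse principle
  applies. That principle does not depend on the reciprocity law: in
  \cite{Tat67} it is proved in \S9, and reciprocity in \S10.
\end{proof}

Suppose that $\mup\subset F$. The natural and the trivial action of
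$\Gal_F$ on $\Qbar^\times$ agree on $\mup$, and for both of them the
$p$-th power map is surjective with kernel $\mup$. For the natural
action, Hilbert's Theorem~90 gives $H^2(\Gal_F,\mup)=\Br(F)[p]$. The
trivial action then gives a surjection
\begin{equation}\label{eq:j}
  j_F:\Br(F)[p]=H^2(\Gal_F,\mup)\longrightarrow H^2(\Gal_F,\Omega)[p].
\end{equation}
These maps are induced by inclusions of Galois modules, so they commute
with corestriction. We will show that $j_F=0$.

\begin{lemma}\label{lemma:kummer}
  Let $\zeta\in F$ be a root of unity whose order is a power $n>1$ of
  $p$. Then $j_F(\zeta,b)=0$ for all $b\in F^\times$.
\end{lemma}
\begin{proof}
  Choose $\eta,y\in\Qbar$ with $\eta^p=\zeta$ and $y^{pn}=b$, so that
  $\eta$ has order $pn$. Changing $\omega$ multiplies the symbol by an
  integer prime to $p$, so we may take $\omega=\eta^n$. Then
  $\sigma(\eta)=\eta^{1+nk_\zeta(\sigma)}$ for $\sigma\in\Gal_F$. The
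  values of $f(\sigma):=\sigma(y)/y$ are powers of $\eta$, and
  $f(\tau)^n=\omega^{k_b(\tau)}$ because $y^n$ is a $p$-th root of
  $b$. Therefore
  \[
    f(\sigma\tau)=f(\sigma)\,\sigma(f(\tau))
    =f(\sigma)f(\tau)^{1+nk_\zeta(\sigma)}
    =f(\sigma)f(\tau)\,\omega^{k_\zeta(\sigma)k_b(\tau)}.
  \]
  This exhibits the cocycle \eqref{eq:symbol} of $(\zeta,b)$ as a
  coboundary with values in $\Omega$.
\end{proof}

\begin{lemma}\label{lemma:top-layer}
  Suppose that $\mup\subset K$ and that $\alpha\in\Br(K)[p]$ is split
  by a cyclic extension $M/K$. Let $F$ be an intermediate field with
  $[M:F]=p$, and write $M=F(\sqrt[p]{u})$. Then
  $\alpha=\cores_{F/K}(u,b)$ for some $b\in F^\times$.
\end{lemma}
\begin{proof}
  Write $\alpha=\langle\chi,a\rangle$, where $\chi$ cuts out $M$. The
  character $p\chi$ cuts out $F$ and
  $\langle p\chi,a\rangle=p\alpha=0$, so $a=\Nm_{F/K}a'$ for some
  $a'\in F^\times$. Hence $\alpha$ is the corestriction of
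  $\langle\chi|_{\Gal_F},a'\rangle$. This last class is split by $M$,
  so it has the form $(u,b)$.
\end{proof}

\begin{theorem}[Tate]\label{thm:vanishing}
  For every number field $K$ we have $H^2(\Gal_K,\Omega)=0$.
\end{theorem}
\begin{proof}
  The group is torsion, since $\Gal_K$ is profinite, so it suffices to
  show that it has no $p$-torsion for any prime $p$. Restriction to
  $K(\mup)$, an extension of degree prime to $p$, is injective on
  $p$-torsion. We may thus assume that $\mup\subset K$, and by
  \eqref{eq:j} we must show that $j_K(\alpha)=0$ for each
  $\alpha\in\Br(K)[p]$.

  Let $\xi$ be a root of unity of order $p^r$, with $r\geq3$, and set
  \[
    \theta:=
    \begin{cases}
      \xi&\text{if $p$ is odd or $\sqrt{-1}\in K$,}\\
      \xi-\xi^{-1}&\text{otherwise,}
    \end{cases}
    \qquad M:=K(\theta),\qquad F:=K(\theta^p).
  \]
  We check that Lemma~\ref{lemma:top-layer} applies once $r$ is large.

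  \vspace{2pt}
  \noindent{\bf Fact 1:} $M/K$ is cyclic of $p$-power degree, and
  $[M:F]=p$.
  \vspace{2pt}

  The automorphisms $\xi\mapsto\xi^t$ of $\QQ(\xi)$ with $t\equiv1$
  modulo $p$ (modulo $4$ if $p=2$) form a cyclic $p$-group $U$. In the
  first case $\Gal(M/K)$ embeds in $U$. In the second case $U$ has
  index $2$, and $\theta$ is fixed by $\xi\mapsto-\xi^{-1}$, which is
  not in $U$. So $\Gal(\QQ(\theta)/\QQ)$ is a quotient of $U$, and
  $\Gal(M/K)$ embeds in it. For large $r$ we have
  $K\cap\QQ(\xi)\subset\QQ(\xi^p)$, so $\xi\mapsto\omega\xi$ defines
  an element of $\Gal(K(\xi)/K)$. It sends $\theta$ to $\omega\theta$,
  hence $\theta\notin F$ and $[M:F]=p$.

  \vspace{2pt}
  \noindent{\bf Fact 2:} $M$ splits $\alpha$.
  \vspace{2pt}

  The local degrees of $M/K$ are powers of $p$, so by
  Theorem~\ref{thm:hasse} we only need them to exceed $1$ at the
  finitely many places $v\in S$. If $v$ is finite, then
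  $[K_v(\xi):K_v]\to\infty$ with $r$, because a finite extension of
  $K_v$ contains finitely many roots of unity. This suffices, as
  $[K(\xi):M]\leq2$. If $v$ is real, we are in the second case, and
  $\theta$ has no real conjugate.

  \vspace{4pt}
  Lemma~\ref{lemma:top-layer} now gives
  $\alpha=\cores_{F/K}(\theta^p,b)$ with $b\in F^\times$, and it
  remains to see that $j_F(\theta^p,b)=0$. In the first case this is
  Lemma~\ref{lemma:kummer}. In particular, for $p=2$ we have proved
  that $j$ vanishes over every number field containing $\sqrt{-1}$.

  In the second case, $F':=F(\xi^2)$ is such a field, so we are done
  if $F'=F$. Otherwise, since $\xi^2+\xi^{-2}=\theta^2+2\in F$, the
  extension $F'/F$ is quadratic and
  $\Nm_{F'/F}(1-\xi^2)=(1-\xi^2)(1-\xi^{-2})=-\theta^2$. Thus
  \[
    (\theta^2,b)=(-1,b)+\cores_{F'/F}(1-\xi^2,b).
  \]
  The map $j_F$ kills the first term by Lemma~\ref{lemma:kummer}, and
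  the second because $j_{F'}=0$.
\end{proof}

\section{$K$-varieties}
\label{section:K-varieties}
From now on $L/K$ is a Galois extension of number fields.

\begin{definition}
  We say that $A/L$ is a \emph{$K$-variety} if there are $L$-isogenies
  $\mu_\sigma:{}^\sigma A\to A$ for all $\sigma\in\Gal(L/K)$. It is
  \emph{strong} if they can be chosen so that
  $\mu_\sigma{}^\sigma\varphi=\varphi\mu_\sigma$ for all
  $\varphi\in D$.
\end{definition}

Fix such isogenies, with $\mu_1$ the identity, and for
$\sigma\in\Gal_K$ let $\mu_\sigma$ be the one attached to
$\sigma|_L$. Define an automorphism $T_\sigma$ of $\Vl A$ by
$T_\sigma(x):=\mu_\sigma({}^\sigma x)$. For $\sigma\in\Gal_L$ this is
the usual Galois action. Since
${}^\sigma(h(x))={}^\sigma h({}^\sigma x)$ for every homomorphism $h$
of abelian varieties, we have
\begin{equation}\label{eq:T}
  T_\sigma\varphi T_\sigma^{-1}
  =\mu_\sigma{}^\sigma\varphi\,\mu_\sigma^{-1}\in D,
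  \qquad
  T_\sigma T_\tau=c(\sigma,\tau)T_{\sigma\tau}
\end{equation}
for $\varphi\in D$ and $\sigma,\tau\in\Gal_K$. Here
$c(\sigma,\tau):=\mu_\sigma{}^\sigma\mu_\tau\,\mu_{\sigma\tau}^{-1}\in
D^\times$ depends only on $\sigma|_L$ and $\tau|_L$.

\subsection{Strong $K$-varieties}

\begin{theorem}\label{thm:extension}
  Let $A/L$ be a strong $K$-variety. There is a character of finite
  order $\psi:\Gal_L\to\Qbar^\times$ such that, for every prime
  $\lambda$ of $E$, the twist $\rho_\lambda\otimes\psi$ is the
  restriction of a continuous representation
  $\widetilde{\rho}_\lambda:\Gal_K\to\GL(W_\lambda)$.
\end{theorem}
\begin{proof}
  Choose the isogenies compatible with $D$. By \eqref{eq:T} each
  $T_\sigma$ commutes with $D$, so it acts on $W_\lambda$. Moreover
  $c(\sigma,\tau)=T_\sigma T_\tau T_{\sigma\tau}^{-1}$ commutes with
  $D$, so it lies in $E^\times$ and acts on $W_\lambda$ as a
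  scalar. Associativity of the product of the $T_\sigma$ says that $c$
  is a $2$-cocycle with values in $E^\times\subset\Omega$. By
  Theorem~\ref{thm:vanishing} there is a locally constant map
  $\beta:\Gal_K\to\Qbar^\times$ with
  $\beta(\sigma\tau)=\beta(\sigma)\beta(\tau)c(\sigma,\tau)$, and then
  \[
    \widetilde{\rho}_\lambda(\sigma):=\beta(\sigma)\,T_\sigma|_{W_\lambda}
  \]
  is a homomorphism. On $\Gal_L$ we have $c=1$, so
  $\psi:=\beta|_{\Gal_L}$ is a locally constant character, hence of
  finite order. The restriction of $\widetilde{\rho}_\lambda$ to
  $\Gal_L$ is $\rho_\lambda\otimes\psi$. As $\Gal_L$ is open in
  $\Gal_K$, this also shows that $\widetilde{\rho}_\lambda$ is
  continuous.
\end{proof}

\begin{remark}
  When $c$ is itself the cocycle of a symbol $(\zeta,b)$, the proof of
  Lemma~\ref{lemma:kummer} names the twist, since one can take
  $\beta=f$. For example, if $L$ contains $\sqrt{-1}$ and $\sqrt b$,
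  and $c(\sigma,\tau)=(-1)^{k_{-1}(\sigma)k_b(\tau)}$, then $\psi$ is
  the character cutting out $L(\sqrt[4]{b})/L$.
\end{remark}

\subsection{General $K$-varieties}
\label{subsection:general}
Let $A/L$ be any $K$-variety. As in \cite{FG22} and
\cite[\S3.2]{FP24}, we pass to a field over which $A$ is strong and
then induce. By \eqref{eq:T}, conjugation by $T_\sigma$ is an
automorphism of $D$, so it preserves the center $E$. Since $D^\times$
centralizes $E$, this defines an action of $\Gal(L/K)$ on $E$ which
does not depend on the isogenies. Let $E_0\subset E$ be the field of
invariants, and let $L'\subset L$ be the fixed field of the kernel of
the action. Then $L'/K$ is Galois and $\Gal(L'/K)\simeq\Gal(E/E_0)$.

\begin{lemma}\label{lemma:strong-field}
  The variety $A$ is a strong $L'$-variety.
\end{lemma}
\begin{proof}
  For $\sigma\in\Gal(L/L')$ the automorphism
  $\varphi\mapsto\mu_\sigma{}^\sigma\varphi\,\mu_\sigma^{-1}$ of $D$
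  is $E$-linear. By the Skolem--Noether theorem it has the form
  $\varphi\mapsto a_\sigma^{-1}\varphi a_\sigma$ with
  $a_\sigma\in D^\times$, and after scaling $a_\sigma$ is an
  isogeny. Replace $\mu_\sigma$ by $a_\sigma\mu_\sigma$.
\end{proof}

Let $\widetilde{\rho}_\lambda$ be the representation of $\Gal_{L'}$
obtained by applying Theorem~\ref{thm:extension} to $L/L'$.

\begin{theorem}\label{thm:induction}
  There is a quadratic character $\varepsilon$ of $\Gal_{L'}$ such
  that
  $\Ind_{\Gal_{L'}}^{\Gal_K}(\widetilde{\rho}_\lambda\otimes\varepsilon)$
  is absolutely irreducible. Its dimension is $\frac{2g}{d[E_0:\QQ]}$.
\end{theorem}
\begin{proof}
  The representation $\widetilde{\rho}_\lambda$ agrees with
  $\rho_\lambda$ on an open subgroup, so it ramifies at finitely many
  primes. Choose a prime $\mathfrak p\nmid2$ of $K$ which splits
  completely in $L'$ and above which $\widetilde{\rho}_\lambda$ is
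  unramified. Take $x\in L'$ with valuation $1$ at one prime above
  $\mathfrak p$ and valuation $0$ at the others, and let $\varepsilon$
  be the character of $L'(\sqrt x)/L'$. Then
  $\widetilde{\rho}_\lambda\otimes\varepsilon$ ramifies at exactly one
  prime above $\mathfrak p$. The group $\Gal(L'/K)$ permutes these
  primes freely, so the $\Gal(L'/K)$-conjugates of
  $\widetilde{\rho}_\lambda\otimes\varepsilon$ are pairwise
  non-isomorphic.

  These conjugates are irreducible over $\Qlbar$ by
  Lemma~\ref{lemma:irreducible}, and their direct sum is the
  restriction to $\Gal_{L'}$ of the induced representation. A nonzero
  $\Gal_K$-stable subspace therefore contains one of the summands, and
  then all of them, because $\Gal_K$ permutes them transitively. The
  dimension follows from Lemma~\ref{lemma:irreducible} and the
  equality $[L':K]=[E:E_0]$.
\end{proof}

\begin{remark}
  If the conjugates of $\widetilde{\rho}_\lambda$ are already pairwise
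  non-isomorphic, which is the normalization made in
  \cite[Remark~3.13]{FP24}, the second paragraph of the proof applies
  without any twist.
\end{remark}

\end{document}
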